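\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}

\title{A characterization of the digit partitions\\ that give minimal asymptotic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partition the nonnegative integers into $h$ classes, and let $A$ be the set of positive integers whose nonzero base-$g$ digits all occupy positions from one class. In 1988 Nathanson asked, for $g=2$, which partitions make $A$ a minimal asymptotic basis of order $h$. We give a necessary and sufficient condition for all $g,h\ge2$. We deduce a sharp form of the Chen--Tang theorem in which each class has its own run length, an explicit classification for $g=2$, $h=3$, and the exact growth rate of the set of nonminimal binary partitions.
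\end{abstract}

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$, and let $hX$ be the set of sums of exactly $h$ elements of $X$, with repetition allowed. A set $X\subseteq\N$ is an \emph{asymptotic basis of order $h$} if $\N\setminus hX$ is finite. It is \emph{minimal} if no proper subset has this property.

Fix $g,h\ge2$ and a partition $\N=W_1\cup\dots\cup W_h$ into nonempty classes. If $j\in W_l$, we say that position $j$ has \emph{colour} $c(j)=l$. A \emph{run} is a maximal interval of positions of one colour. Let $A_l$ be the set of positive integers whose nonzero base-$g$ digits all lie at positions in $W_l$, and put
\[A=A_1\cup\dots\cup A_h.\]
Then $A$ is an asymptotic basis of order $h$ \cite{N,Lee}. Call $a\in A$ \emph{removable} if $A\setminus\{a\}$ is still one, and \emph{essential} otherwise. If only one class is infinite, $A$ is never minimal (see the end of Section~\ref{s:lem}). So \emph{we assume that at least two classes are infinite}.

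Nathanson \cite{N} asked, for $g=2$, for a characterization of the partitions for which $A$ is minimal, and whether almost all partitions have this property.

\subsection{Previous results}

The following results are known for partitions into infinite classes.
\begin{itemize}
\item Chen and Chen \cite{CC} solved the case $g=h=2$. Bai and Sun \cite{BS} gave a criterion for $g=h=3$, as reported in \cite{T}. Tang \cite{T} proved that $A$ is always minimal if $g>h$.
\item If $g^t>h$ and every class contains $t$ consecutive integers, then $A$ is minimal \cite{CC,LT,T}. For $g=2$, Chen, S\'andor and Yang \cite{CSY} removed the hypothesis on the class containing $0$.
\item If $t\ge2$ and $g^t\le h$, there is a partition with all runs of length at least $t$ for which $A$ is not minimal. This is due to Chen and Tang \cite{CT} for $g=2$, and to Tang and Ling \cite{TL} for general $g$.
\item For $g=2$, Chen and Yan \cite{CY} characterized the partitions for which $A$ is \emph{strongly} minimal, a more restrictive quantitative property.
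\end{itemize}
In October 2026, Tang \cite{T} recorded that the general characterization of minimality was still open, and stated the problem for all $g$. Theorem~\ref{main} below solves it.

\subsection{A test in closed form}

A \emph{weight} is a vector $v\in\mathbb Z^h$ with $\sum_l v_l=1$ and $\min_l v_l=-1$. Put
\[F_v(k)=(g-1)\sum_{j<k}v_{c(j)}g^j.\]
Call $v$ \emph{admissible} if $F_v(k)\ge0$ for all $k$. A position $w$ is \emph{free} for an admissible $v$ if $v_{c(w)}\ge0$ and $F_v(k)\ge g^w$ for all $k>w$.

\begin{theorem}\label{closed}
\emph{(a)} If $a\in A$ is removable, there is an admissible weight for which the positions of all nonzero digits of $a$ are free.

\emph{(b)} If an admissible weight $v$ has a free position $w$ with $g^w>2$ and $v_{c(w)}\ne1$, then some power of $g$ is removable.
\end{theorem}

For $g=2$, the absence of free positions is a reformulation of condition (II) of Chen and Yan \cite{CY}, and their argument shows that it implies minimality. Part (a) extends that argument to every base. The partial converse (b) is new. The full converse is false, as the example after Corollary~\ref{three} shows, so the remaining partitions need a finer criterion.

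\subsection{The characterization}\label{s:def}

A \emph{sequence} means a sequence $e=(e_j)_{j\ge0}$ of nonnegative integers, and we write $e[k]=\sum_{j<k}e_jg^j$. It is \emph{finite} if its support is finite, and then its \emph{value} is $\sum_j e_jg^j$. We identify $n\in\N$ with its sequence of digits, so $n[k]=n\bmod g^k$.

A \emph{type} is a vector $m\in\N^h$ with $\sum_l m_l=h$. Put
\[C_m(k)=(g-1)\sum_{j<k}m_{c(j)}g^j.\]
We say that $m$ \emph{covers} $e$ if $e[k]\le C_m(k)$ for all $k$.

The \emph{test elements} are $2$ and the powers $1,g,g^2,\dots$. Fix a test element $a$. Let $w$ be the position of its only nonzero digit, and let $i=c(w)$.
\begin{itemize}
\item An \emph{$a$-sequence} is a sequence that agrees with the digits of $a$ on $W_i$.
\item The \emph{targets} are the elements of $W_i$ if $g\ge3$, and of $W_i\setminus\{w\}$ if $g=2$.
\item A type $m$ \emph{exposes} position $k$ in $e$ if there is a target $j<k$ such that
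\[C_m(l)\ge e[l]+g^l\qquad(j<l\le k).\]
This depends only on $e_0,\dots,e_{k-1}$, and it stays true if these entries are decreased.
\item An $a$-sequence $e$ is \emph{rigid} if every type $m$ covering $e$ has two properties: $m$ exposes no position $k$ with $e_k>0$; and $m_i=1$ if $a>1$.
\end{itemize}

\noindent\textbf{The sieve.} Given a set $\mathcal M$ of types, define an $a$-sequence $e(\mathcal M)$ by recursion on the position. At $k\notin W_i$ its entry is $0$ if some $m\in\mathcal M$ exposes $k$, and $g-1$ otherwise. By induction on $k$, enlarging $\mathcal M$ can only decrease the entries. Put
\[\mathcal M_0=\varnothing,\qquad \mathcal M_{s+1}=\{m: m\text{ covers }e(\mathcal M_s)\}.\]
These sets increase, so they stabilize at a set $\mathcal M_*$ after at most $\binom{2h-1}{h}$ steps. Put $e^a=e(\mathcal M_*)$.

\begin{theorem}\label{main}
Let $g,h\ge2$. The basis $A$ is minimal if and only if every test element is essential. A test element $a$ is essential if and only if one of the following holds.
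\begin{enumerate}
\item[\rm(S)] The sequence $e^a$ is rigid and has infinite support.
\item[\rm(X)] We have $a=g^w$, and there is an integer $z\le 2ha$ which is an $a$-sequence, does not lie in $(A_i\cup\{0\})+(h-1)(A\setminus\{a\})$, and has the following property. For infinitely many $k\in W_i$ with $k-1\notin W_i$, adding $g$ to entry $k-1$ of the digit sequence of $z$ gives a rigid sequence.
\end{enumerate}
If $h\ge5$, then \emph{(X)} can hold only for $a=1$.
\end{theorem}

The criterion is recursive rather than a single formula. Apart from the finite check on $z$, it involves only linear inequalities among the sums $\sum_{j<k,\,j\in W_l}g^j$ and the partial sums of explicitly constructed sequences.

\subsection{Consequences}

\begin{corollary}\label{runs}
Let $1\le t_1\le\dots\le t_{h-1}$ be integers.
\begin{enumerate}
\item[\rm(a)] Suppose that $g^{t_q}>q+1$ for $1\le q\le h-1$. If $0\in W_h$ and $W_l$ contains $t_l$ consecutive integers for every $l<h$, then $A$ is minimal.
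\item[\rm(b)] Suppose that $g^{t_q}\le q+1$ for some $q$. For every $L$ there is a partition into infinite classes, with $0\in W_h$, such that all runs of $W_1,\dots,W_q$ have length $t_q$, all other runs have length at least $L$, and $A$ has infinitely many removable elements.
\item[\rm(c)] Let $h=g^t$. Suppose that all classes are infinite, all runs have length at least $t$, and $0\in W_h$. Then $A$ is not minimal if and only if $W_h$ contains $t+1$ consecutive integers and $\N\setminus W_h$ does not.
\end{enumerate}
\end{corollary}

Taking all $t_l$ equal in (a) and (b) gives the run-length results quoted above. Part (b) strengthens the theorems of \cite{CT,TL}: only $g^t-1$ classes need to have short runs, however large $h$ is. Part (c) determines all counterexamples at the threshold.

\begin{corollary}\label{three}
Let $g=2$ and $h=3$, and let all classes be infinite. Then $A$ is not minimal if and only if there are distinct classes $P,R$ such that $R\subseteq P+1$ and $(P+1)\setminus R$ contains an element that is at least $2$ or lies in $P$.
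\end{corollary}

For example, the colouring $1\,2\,(1\,3\,2)(1\,3\,2)\cdots$ gives a minimal basis, although position $1$ is free for $v=(2,0,-1)$.

\begin{corollary}\label{count}
Let $g=2$. Among the $h^k$ colourings of $\{0,\dots,k-1\}$, the number that extend to a partition into infinite classes with $A$ not minimal is
\[\asymp_h\ \lambda^k,\qquad \lambda=\tfrac12\Bigl(h-1+\sqrt{(h-1)^2+4}\Bigr).\]
\end{corollary}

This is a sharp quantitative answer to Nathanson's ``almost all'' question.

\section{Three lemmas}\label{s:lem}

A \emph{representation of type $m$} is a sum with $m_l$ terms from $A_l\cup\{0\}$ for each $l$. Every $n$ has exactly one representation of type $(1,\dots,1)$, obtained by sorting its digits by colour. We call it \emph{canonical}.

The \emph{digit total} of a representation is the sequence $d$ in which $d_j$ is the sum of the $j$th digits of the terms. The digit totals of type $m$ are exactly the finite sequences with $d_j\le(g-1)m_{c(j)}$ for all $j$. If the sum is $n$, then $d[k]\equiv n\pmod{g^k}$, so
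\begin{equation}\label{cover}
n[k]\le d[k]\le C_m(k)\qquad(k\ge0).
\end{equation}
In particular $m$ covers $n$. Part (a) of the next lemma gives the converse. It extends \cite[Lemma 4]{CY}.

\begin{lemma}\label{change}
Let $e$ be a finite sequence.
\begin{enumerate}
\item[\rm(a)] If $u$ is a sequence with $e[k]\le u[k]$ for all $k$, there is a sequence $d$ with the same value as $e$ such that $\min(e_j,u_j)\le d_j\le u_j$ for all $j$, and $d$ vanishes above the support of $e$.
\item[\rm(b)] Let $d$ have the same value as $e$, with $d[l]\ge e[l]$ for all $l$. If $d_j>e_j$, there is $k>j$ such that $e_k>0$ and $d[l]\ge e[l]+g^l$ for $j<l\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the largest $j$ with $e_j>u_j$, if there is one. Then $j\ge1$, since $e[1]\le u[1]$. Add $g(e_j-u_j)$ to entry $j-1$ and lower entry $j$ to $u_j$. The only partial sum that changes is $e[j]$, which becomes $e[j+1]-u_jg^j\le u[j]$. No $\min(e_l,u_l)$ decreases. Repeat until no such $j$ remains.

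(b) The difference $d[l]-e[l]$ is a nonnegative multiple of $g^l$. It is positive for $l=j+1$ and zero for large $l$. Take the least $k>j$ with $d[k+1]=e[k+1]$. Then $e_k>d_k\ge0$.
\end{proof}

Whenever a test element $a$ is under discussion, $w$ and $i$ denote its position and colour, and
\[B=A\setminus\{a\},\qquad B_0=B\cup\{0\}.\]
We use two simple facts:
\begin{equation}\label{exch}
a\in 2B\quad\text{if }a>1,\qquad\qquad a+y\in 2B_0\quad\text{if }y\in A_i.
\end{equation}
The first follows from $g^w=g^{w-1}+(g-1)g^{w-1}$ or $2=1+1$. For the second, if $a_w+y_w<g$ then $a+y\in B$. Otherwise $a+y=g^{w+1}+y'$, where $y'\in A_i\cup\{0\}$ has digit $a_w+y_w-g<a_w$ at position $w$.

\begin{lemma}\label{avoid}
Let $a$ be a test element. Suppose that a representation of $n$ of type $m$ satisfies one of the following:
\begin{enumerate}
\item[\rm(i)] $a>1$ and $m_i\ne1$;
\item[\rm(ii)] some term lies in $A_i\setminus\{a\}$;
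\item[\rm(iii)] $g\ge3$ and at least two terms equal $a$.
\end{enumerate}
Then $n\in hB_0$, by a sum that uses no new digit position above $w+1$.
\end{lemma}

\begin{proof}
By \eqref{exch}, copies of $a$ can be eliminated in pairs. Suppose that their number is odd. If there is a term in $A_i\setminus\{a\}$, or if $a>1$ and there is a zero term, pair one copy with that term and use \eqref{exch}. In all remaining cases there are at least three copies, and $a>1$ or $g\ge3$. It then suffices to show that $3a\in3B_0$. If $a=g^w>1$, use $2a\in B$ and $a\in2B$. If $g\ge3$ and $a\in\{1,2\}$, use $3\in B$.
\end{proof}

Next we compare $hB_0$ with $hB$, by repeated splitting of terms in the spirit of \cite{CT}. Call a position $w\ge1$ \emph{exceptional} if there is a set $J\subseteq\{0,w+1\}$ such that
\begin{itemize}
\item $|J|=h-2$, and $c$ is injective on the set $J\cup\{w-1,w\}$;
\item if $w+1\in J$, then $g=2$ and $w-2\notin W_{c(w)}$.
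\end{itemize}
In particular, $w$ is not exceptional if $h\ge5$ or if $c(w-1)=c(w)$.

\begin{lemma}\label{pad}
Let $a$ be a test element, and let $n\in hB_0\setminus hB$ be sufficiently large. Then $a=g^w$ and $n=g^k+z$, where $k\in W_i$, $k-1\notin W_i$, and $z\le2ha$ is an $a$-sequence. Every expression of $n$ as a sum of $h$ elements of $B_0$ has a term at least $g^k$. If $w\ge1$, then $w$ is exceptional.
\end{lemma}

\begin{proof}
Take any such expression and discard its zeros. As long as possible, split a term into two elements of $B$. Since $n\notin hB$, we end with
\[n=x+y_1+\dots+y_s,\qquad s\le h-2,\]
where no term lies in $2B$ and $x\ge n/h$ is the largest term. Let $g^k\le x<g^{k+1}$. As $k$ is large, repeated use of $g^j=(g-1)g^{j-1}+g^{j-1}$ gives $g^k\in rB$ for $1\le r\le h$. Hence $x\ne g^k$, so $x-g^k\in A$. Since $x\notin 2B$, we get $x=g^k+a$ and $k\in W_i$.

Again because $x\notin2B$, we have:
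\begin{itemize}
\item $a=g^w$, since otherwise $a=2<g$ and $x=(g^k+1)+1$;
\item $k-1\notin W_i$, since $x=(g^{k-1}+a)+(g-1)g^{k-1}$;
\item $w-1\notin W_i$, since $x=(g^k+g^{w-1})+(g-1)g^{w-1}$ when $w\ge1$.
\end{itemize}
Put $z=a+y_1+\dots+y_s$. Since $n\notin hB$ and $g^k\in rB$ for $1\le r\le h$,
\begin{equation}\label{star}
z\notin(h-1)B_0.
\end{equation}
By \eqref{exch} and \eqref{star}, no $y_r$ lies in $A_i$. Since $y_r\notin2B$, it follows that $y_r$ is a power of $g$, and that this power is $1$ or $g^{w+1}$. If $g\ge3$, the identity $a+g^{w+1}=2a+(g-1)a$ and \eqref{star} exclude $g^{w+1}$. Thus $y_r\le 2a$ and $z\le2ha$.

The integer $z$ is a sum of at most $h-1$ powers of $g$, so it has at most $h-1$ nonzero digits. By \eqref{star}, its canonical representation contains $a$. That is, $z$ is an $a$-sequence. Also $g^k\le n<g^{k+1}$, so $k$ depends only on $n$. Splitting never increases the largest term, so the original expression had a term at least $g^k$.

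Now let $w\ge1$. Then $a\in2B$, so \eqref{star} forces $s=h-2$. Suppose that two of the $y_r$, say $y$ and $y'$, have the same colour. Then $y+y'\in A$. Either $y+y'\in B$ and $a+y+y'\in3B$, or $a+y+y'=2a\in B$. Both contradict \eqref{star}. So the exponents of the $y_r$ form a set $J\subseteq\{0,w+1\}$ of $h-2$ positions with distinct colours, none equal to $i$.

If $j\in J\setminus\{w-1\}$ had the colour of $w-1$, then $a+g^j=(g^j+g^{w-1})+(g-1)g^{w-1}$ would contradict \eqref{star}. Finally, suppose that $w+1\in J$, so $g=2$. If $w-2\in W_i$, then
\[x+2a=(2^k+a+a/4)+(a+a/4)+a/2\in3B,\]
which gives $n\in hB$, a contradiction. Hence $w$ is exceptional.
\end{proof}

These lemmas did not use the assumption that two classes are infinite. If $W_i$ is the only infinite class, take $a=g^w$ with $w-1,w\in W_i$. The canonical representation of every large $n$ avoids $a$, so $a$ is removable by Lemma~\ref{pad}.

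\section{Proof of Theorem~\ref{closed}}

For $a\in A_i$, let $\hat a$ be the sequence that agrees with $a$ on $W_i$ and equals $g-1$ elsewhere. If $m_i=v_i$ and $m_l=v_l+1$ for $l\ne i$, then
\begin{equation}\label{ident}
C_m(k)-\hat a[k]=F_v(k)-a[k].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{closed}(a)]
Let $a\in A_i$ be removable. The integers $\hat a[K]$ tend to infinity, since $\N\setminus W_i$ is infinite. For large $K$ the canonical representation of $\hat a[K]$ contains $a$, so $\hat a[K]$ also has a representation of some type $m\ne(1,\dots,1)$. One such $m$ occurs for infinitely many $K$, and by \eqref{cover} it covers $\hat a$.

For the corresponding $v$, \eqref{ident} gives $F_v(k)\ge a[k]$ for all $k$. Also $\sum v_l=1$, all $v_l\ge-1$, and $v_i\ge0$. It remains to show that $v$ has a negative entry. If not, $v$ is a unit vector, and $v_i=0$ because $m\ne(1,\dots,1)$. For any $w$ with $a_w>0$ we then get $F_v(w+1)<g^w\le a[w+1]$, a contradiction.
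\end{proof}

Given $v$, write $\nu_j=v_{c(j)}$ and call it the weight of position $j$. Write $F=F_v$ and $\mu=\max_l v_l$.

\begin{lemma}\label{free}
If $w\ge1$ is free for an admissible $v$, is not exceptional, and has $\nu_w\ne1$, then $g^w$ is removable.
\end{lemma}

\begin{proof}
Let $a=g^w$. By \eqref{ident}, the type $m$ corresponding to $v$ covers $\hat a$, and $m_i\ne1$. Let $n\in\N$. If $n$ is not an $a$-sequence, its canonical representation shows that $n\in hB_0$. Otherwise $m$ covers $n$, and $n\in hB_0$ by Lemmas~\ref{change}(a) and~\ref{avoid}. Now apply Lemma~\ref{pad}.
\end{proof}

\begin{lemma}\label{wt}
\emph{(a)} Let $v$ be admissible, with $q$ negative entries. Then $\nu_0\ge0$ and $g\le\mu\le q+1\le h$. If $t$ consecutive positions have weight $-1$, then $g^t\le\mu$.

\emph{(b)} Let $g=2$, and let $v$ be $2$ on a class $P$, $-1$ on a class $R$, and $0$ on all other classes. Then $v$ is admissible if and only if $R\subseteq P+1$. In that case every element of $D=(P+1)\setminus R$ is free, and every free position is at most some element of $D$.
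\end{lemma}

\begin{proof}
(a) The inequality $F(1)\ge0$ gives $\nu_0\ge0$. The positive entries of $v$ sum to $q+1$. If $k,\dots,k+t-1$ have weight $-1$, then
\[0\le F(k+t)<\mu g^k-(g^t-1)g^k,\]
so $g^t\le\mu$. The case $t=1$ always occurs.

(b) If $j\in R\setminus(P+1)$, then $F(j+1)\le\sum_{l<j}2^l-2^j<0$. If $R\subseteq P+1$, then $F(k)$ equals $\sum_{j\in D,\,j\le k}2^j$ for $k\notin R$, and exceeds this sum by $2^k$ for $k\in R$. The claims follow, because infinitely many $k$ lie outside $R$.
\end{proof}

Theorem~\ref{closed}(b) follows from Lemma~\ref{free} and the next lemma, which is needed only for $h\le4$.

\begin{lemma}\label{small}
Let $w$ be exceptional and free for an admissible $v$. Then $\nu_w\ne1$. If also $g^w>2$, then $v$ has a free position $w'\ge1$ that is not exceptional and has $\nu_{w'}\ne1$.
\end{lemma}

\begin{proof}
Let $J$ be as in the definition of an exceptional position.

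Suppose first that $\mu=h$, so all other entries of $v$ are $-1$. Since $\nu_0,\nu_w\ge0$, we have $c(0)=c(w)$. Hence $0\notin J$ and $w\ge2$. If $h\ge3$, then $J=\{w+1\}$, $g=2$, $h=3$, and $\nu_{w-2}=\nu_{w-1}=-1$. This contradicts Lemma~\ref{wt}(a). So $\mu=h$ is possible only for $h=2$.

If $g\ge3$, then $J\subseteq\{0\}$, so $3\le g\le\mu\le h\le3$, which we have just excluded. Thus $g=2$. Since $\mu\ge2$ and $h\le4$, two cases remain, up to the order of the entries of $v$.

\emph{Case 1: $v=(2,0,\dots,0,-1)$.} No entry is $1$. Suppose that $w\ge2$. By Lemma~\ref{wt}(b) there is a free $w'\in D$ with $w'\ge2$. None of $0,w'-1,w'$ lies in $R$. If $w'$ were exceptional, then $w'\notin P$, and so $w'+1\notin R$. The definition would then give $h$ positions of distinct colours outside $R$, which is impossible.

\emph{Case 2: $v=(2,1,-1,-1)$ or $(3,0,-1,-1)$.} Here $J=\{0,w+1\}$, and $c(0),c(w)$ are the two colours of nonnegative weight. Hence $\nu_0+\nu_w=3$ and
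\begin{equation}\label{nb}
\nu_{w+1}=-1,\qquad\text{and either }w=1\text{ or }\nu_{w-1}=-1.
\end{equation}
From $2^w\le F(w+2)=F(w)+(\nu_w-2)2^w$ we get $F(w)\ge\nu_02^w$. If $w=1$, then $F(w)=\nu_0$. If $w\ge2$, then $F(w)<(\mu-1)2^{w-1}\le2^w$. Either way $\nu_0=0$. So $\nu_w=3$ and $v=(3,0,-1,-1)$.

Any position $p$ with $\nu_p=3$ and $F(p)<2^p$ is free. Indeed, for $k>p$ the nonnegative integer $F(k)$ is congruent to $2^p+F(p)$ modulo $2^{p+1}$.

Now suppose that $w\ge2$, and let $p\ge1$ be the first position of weight $3$. By admissibility all earlier positions have weight $0$, so $p$ is free. If $p$ is not exceptional, we are done. Otherwise \eqref{nb}, applied to $p$, gives $p=1$ and $\nu_2=-1$, so $F(3)=2$. Let $w'\ge3$ be the next position of weight $3$; it exists because $\nu_w=3$. By admissibility the positions in $[3,w')$ have weight $0$. Thus $F(w')=2$, and $w'$ is free. It is not exceptional, since $c(w'-2)=c(w')$ if $w'=3$, and $c(w'-1)=c(0)$ if $w'>3$.
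\end{proof}

\section{Proof of Theorem~\ref{main}}

In the next three lemmas $a$ is a test element.

\begin{lemma}\label{rigid}
Let $e$ be a finite $a$-sequence with value $n$.
\begin{enumerate}
\item[\rm(a)] If $e$ is not rigid, then $n\in hB_0$, by a sum that uses no digit position lying above both $w+1$ and the support of $e$.
\item[\rm(b)] If $e$ is rigid, then $a$ occurs in every representation of $n$ whose digit total $d$ satisfies $d[l]\ge e[l]$ for all $l$.
\end{enumerate}
In particular, $n\in\N$ lies outside $hB_0$ if and only if its digits form a rigid $a$-sequence.
\end{lemma}

\begin{proof}
(a) Let $m$ be a covering type that violates rigidity. If $a>1$ and $m_i\ne1$, apply Lemma~\ref{change}(a) with $u_j=(g-1)m_{c(j)}$, and then Lemma~\ref{avoid}.

Otherwise $m$ exposes some $k$ with $e_k>0$, by means of a target $j<k$. Also $m_i\ge1$; for $a=1$ this follows from $e[1]\le C_m(1)$. Form $e'$ from $e$ by subtracting $1$ at position $k$, adding $g-1$ at each position strictly between $j$ and $k$, and adding $g$ at position $j$. Then $e'[l]=e[l]+g^l$ for $j<l\le k$, and all other partial sums are unchanged. So $m$ covers $e'$, and Lemma~\ref{change}(a) gives a representation of $n$ of type $m$ with $d_j\ge g-1$.

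We claim that $d_j>a_j$. This is clear if $j\ne w$. If $j=w$, then $g\ge3$, and it is clear unless $a=2$. That case cannot occur, since $j=0$ and $m_i=1$ would give $C_m(1)<g$, contrary to exposure. The claim shows that (ii) or (iii) of Lemma~\ref{avoid} holds.

(b) The type $m$ of the representation covers $e$. If $d_j>e_j$ for a target $j$, then Lemma~\ref{change}(b) shows that $m$ exposes a position in the support of $e$. Hence $d_j\le a_j$ for all targets $j$. In particular, the terms of colour $i$ have no nonzero digit outside position $w$.

If $w=0$, then $d_0\equiv a\pmod g$. For $g=2$, some term therefore equals $1=a$. For $g\ge3$ we get $d_0=a$, and some term equals $a$ because $m_i=1$ when $a=2$.

If $w\ge1$, then $m_i=1$ and the term of colour $i$ is $0$ or $a$. If it were $0$, we could assign it another colour and obtain a covering type with $m_i=0$. So it is $a$.

The last assertion follows from (a), (b) and \eqref{cover}, together with the canonical representation when $n$ is not an $a$-sequence.
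\end{proof}

\begin{lemma}\label{S}
The set $\N\setminus hB_0$ is infinite if and only if \emph{(S)} holds.
\end{lemma}

\begin{proof}
Suppose that (S) holds. There are finitely many types, so for large $K$ the integer $e^a[K]$ is covered by exactly the same types as $e^a$. It is therefore rigid. These integers are unbounded, and Lemma~\ref{rigid} applies.

For the converse, let $n$ be any integer whose digits form a rigid $a$-sequence. We claim that $n\le e(\mathcal M_s)$ entrywise for every $s$. This is clear for $s=0$. If it holds for $s$, then every type in $\mathcal M_{s+1}$ covers $n$. Suppose that $k$ is the first position at which $n$ exceeds $e(\mathcal M_{s+1})$. Then $k\notin W_i$, $n_k>0$, and some $m\in\mathcal M_{s+1}$ exposes $k$ in $e(\mathcal M_{s+1})$. By the choice of $k$, it also exposes $k$ in $n$. This contradicts rigidity and proves the claim.

Thus, if there are infinitely many such $n$, then $e^a$ has infinite support. Let $m$ cover $e^a$. Then $m\in\mathcal M_*$, so by construction $m$ exposes no $k\notin W_i$ with $e^a_k>0$. Moreover $m$ covers a rigid integer $n$ that lies entrywise below $e^a$. Hence $m_i=1$ if $a>1$. Also $m$ does not expose $w$ in $n$, so it does not expose $w$ in $e^a$. Therefore $e^a$ is rigid.
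\end{proof}

\begin{lemma}\label{X}
The set $hB_0\setminus hB$ is infinite if and only if \emph{(X)} holds. If \emph{(X)} holds and $a>1$, then $w$ is exceptional.
\end{lemma}

\begin{proof}
Suppose that the set is infinite. By Lemma~\ref{pad}, it contains $n=g^k+z$ for one fixed $z$ and infinitely many $k$, with the properties listed there. If $z\in(A_i\cup\{0\})+(h-1)B$, then for large $k$ we could add $g^k$ to the first term and get $n\in hB$. So $z$ is not in that set. If the sequence described in (X) were not rigid, Lemma~\ref{rigid}(a) would write $n$ as a sum of $h$ elements of $B_0$, all less than $g^k$. This contradicts Lemma~\ref{pad}. So (X) holds.

Conversely, assume (X). Take a large $k$ as in (X), let $e$ be the corresponding rigid sequence, and put $n=g^k+z$. The canonical representation gives $n\in hB_0$. Suppose that $n$ is a sum of $h$ elements of $B$, with digit total $d$. A term at least $g^k$ would have the form $g^k+y$ with $y\in A_i\cup\{0\}$, which the condition on $z$ excludes. So all terms are less than $g^k$. Then $d[l]=n=e[l]$ for $l\ge k$, and $d[l]\ge n[l]=e[l]$ for $l<k$. By Lemma~\ref{rigid}(b) some term equals $a$, a contradiction.

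The last assertion now follows from Lemma~\ref{pad}.
\end{proof}

Lemmas~\ref{S} and~\ref{X} prove all of Theorem~\ref{main} except the reduction to test elements. For $b\in A_i$ that is not a test element, let
\[T(b)=\{g^w: w\ge1,\ b_w>0\}\quad\text{if }b\ge g,\qquad T(b)=\{2\}\quad\text{if }b<g.\]
This is a nonempty set of test elements of colour $i$, each entrywise at most $b$.

\begin{lemma}\label{join}
If every $a\in T(b)$ satisfies \emph{(S)}, then $b$ is essential.
\end{lemma}

\begin{proof}
For each $a\in T(b)$, choose an arbitrarily large integer $n^{(a)}$ that is a rigid $a$-sequence. Let $n$ be the entrywise maximum of $b$ and all the $n^{(a)}$. Then $n$ agrees with $b$ on $W_i$. Take any representation of $n$, with type $m$ and digit total $d$. Since $m$ covers every $n^{(a)}$, we have $m_i=1$. It suffices to show that $d_j=b_j$ for all $j\in W_i$, for then $b$ is a term.

Suppose that $d_j<b_j$. Then $j\ge1$ by \eqref{cover}, so $a=g^j\in T(b)$. Let $u$ be $d$ with entry $j$ replaced by $0$. For $l\le j$ we have $u[l]\ge n[l]\ge n^{(a)}[l]$. For $l>j$ we have
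\[u[l]\ge n[l]-(b_j-1)g^j\ge n^{(a)}[l].\]
Lemma~\ref{change}(a) now gives a representation of $n^{(a)}$ with no nonzero digit at position $j$. It avoids $a$, contrary to Lemma~\ref{rigid}.

Suppose that $d_j>b_j$ with $j\in W_i$. If $g=2$, then $d_j\le m_i=1$, so $b_j=0$. Hence, in every base, $j$ is a target for each $a\in T(b)$. Lemma~\ref{change}(b) gives $k>j$ with $n_k>0$ and $C_m(l)\ge n[l]+g^l$ for $j<l\le k$. Since $k\ge1$, some $n^{(a)}$ has a nonzero digit at $k$. Then $m$ exposes $k$ in $n^{(a)}$, contrary to rigidity.
\end{proof}

To finish, suppose that every test element is essential but some $b\in A_i$ is removable. By Lemma~\ref{join}, some $a\in T(b)$ fails (S), and so satisfies (X). By Lemma~\ref{X}, $a=g^w$ with $w$ exceptional. Theorem~\ref{closed}(a) gives an admissible $v$ for which all positions in the support of $b$ are free. By Lemma~\ref{small}, $v_i\ne1$.

Let $w^*\ge w$ be the highest position in the support of $b$. If $g^{w^*}\le2$, then $g=2$, $b=3$ and $w=1$. But then $c(0)=c(1)$, so $w$ is not exceptional. Hence $g^{w^*}>2$, and Theorem~\ref{closed}(b) shows that some power of $g$ is removable. This contradiction completes the proof of Theorem~\ref{main}.\qed

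\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{runs}]
(a) If $A$ is not minimal, Theorem~\ref{closed}(a) gives an admissible weight, say with $q$ negative entries. Since $0\in W_h$, we have $v_h\ge0$. So $v_l=-1$ for some $l$ with $q\le l<h$. Lemma~\ref{wt}(a) gives $g^{t_q}\le g^{t_l}\le q+1$, a contradiction.

For (b) and (c), consider a block made of $s\ge t$ positions $p-s,\dots,p-1$ of weight $\mu\ge g^t$, followed by $t$ positions of weight $-1$. Its contribution to $F$ is
\begin{equation}\label{block}
\mu(g^p-g^{p-s})-(g^t-1)g^p\ \ge\ g^p-g^{p-s+t}.
\end{equation}
This is nonnegative, and it is at least $g^{p-1}$ if $s>t$. Within the block, $F$ first increases and then decreases. Suppose that $\N$ is a disjoint union of such blocks and of positions of weight $0$, and that only one colour has weight $\mu$. Then $v$ is admissible. For each block with $s>t$, the position $p-1$ is free and not exceptional, so $g^{p-1}$ is removable by Lemma~\ref{free}.

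(b) Put $t=t_q$; we may assume that $L>t$. For $l=1,\dots,q$ in turn, take $L$ positions of colour $h$ followed by $t$ positions of colour $l$. Then take $L$ positions of each of the colours $q+1,\dots,h-1$. Repeat this pattern periodically. The preceding paragraph applies with $v_1=\dots=v_q=-1$, $v_h=q+1$, and all other entries $0$.

(c) By Lemma~\ref{wt}(a), the only possible admissible weight is $v=(-1,\dots,-1,h)$, and its admissibility requires that $\N\setminus W_h$ contain no $t+1$ consecutive integers. When this holds, $\N$ is a union of blocks as above with $\mu=g^t$. If some block has $s>t$, then $A$ is not minimal. If all have $s=t$, the left side of \eqref{block} is always $0$. Then $F$ vanishes infinitely often, no position is free, and $A$ is minimal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
Suppose that $P,R$ are as stated, and use the weight in Lemma~\ref{wt}(b). If $D$ contains an element at least $2$, apply Theorem~\ref{closed}(b). Otherwise $1\in D\cap P$, so $0,1\in P$, and $2$ is removable by Lemma~\ref{free}.

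Conversely, suppose that there is no such pair but $a$ is removable. Take $v$ from Theorem~\ref{closed}(a). For some labelling $P,Q,R$ of the classes, $v$ is $(3,-1,-1)$ or $(2,0,-1)$. In the first case Lemma~\ref{wt}(a) gives $Q\cup R\subseteq P+1$, so $P,R$ is a pair of the excluded kind. Thus $v=(2,0,-1)$. By Lemma~\ref{wt}(b), $R\subseteq P+1$ and $D\ne\varnothing$. It follows that $D=\{1\}$, $0\in P$, $1\in Q$, and $a\in\{1,2\}$. Also $P$ contains no consecutive integers.

There are infinitely many $k\ge3$ with $k\in Q$ and $k-1\notin Q$. For these, $k-1\in R$, since $k\notin D$. Write $n=2^k+3$ as a sum of three elements of $A$, of type $m=(m_P,m_Q,m_R)$. By \eqref{cover}, $m_P\ge1$ and $m_P+2m_Q\ge3$. So $m$ is $(1,1,1)$, $(1,2,0)$, $(2,1,0)$ or $(3,0,0)$.

In the first case $C_m(k)=2^k-1$. In the next two, $C_m(k)\le2(2^{k-1}-1)$. In the last, $C_m(k)<3(2^{k-2}+2^{k-4}+\cdots)=2^k$. Thus $C_m(k)<n$, and some term is at least $2^k$. This term has colour $Q$ and the other two terms are positive, so the sum is $2^k+2+1$. Hence both $1$ and $2$ are essential, a contradiction.
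\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
Fix two colours $P,R$. Let $u_k$ count the words of length $k$ in which every $R$ is immediately preceded by $P$. Then $u_k=(h-1)u_{k-1}+u_{k-2}$, so $u_k\asymp_h\lambda^k$. Each such word extends to a partition into infinite classes with $R\subseteq P+1$ and $(P+1)\setminus R$ infinite. Lemma~\ref{wt}(b) and Theorem~\ref{closed}(b) give the lower bound.

For the upper bound, by Theorem~\ref{closed}(a) it suffices to count, for each of the finitely many weights $v$, the initial words of partitions for which $v$ is admissible. Let $v$ have $q$ negative entries. If $q=1$, or if $h=3$ and $q=2$, Lemma~\ref{wt} shows that there are at most $u_k$ such words.

Now let $h\ge4$ and $q\ge2$. To a word of length $k$ with $F(0),\dots,F(k)\ge0$, attach $\rho=\lfloor F(k)/2^k\rfloor\ge0$. Appending colour $l$ changes $\rho$ to $\rho_l=\lfloor(\rho+v_l)/2\rfloor\ge-1$, and $F(k+1)\ge0$ exactly when $\rho_l\ge0$. We claim that
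\[\sum_{l=1}^h(\rho_l+1)\le(h-1)(\rho+1).\]
If $\rho=0$, then $\sum_l\rho_l\le(1-q)/2<0$, which gives the claim. If $\rho\ge1$, the left side is an integer that is at most
\[\tfrac12(h\rho+1)+h\le(h-1)(\rho+1)+\tfrac12,\]
which gives it again. So the sum of $\rho+1$ over all these words of length $k$ is at most $(h-1)^k\le\lambda^k$. This also bounds their number.
\end{proof}

\end{document}
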